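\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\vep}{\varepsilon}
\newcommand{\sN}{\mathsf N}
\newcommand{\Lloc}{L^1_{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zeros of random independence polynomials]{Real and complex zeros of the independence polynomial of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the independence polynomial of the random graph $G(n,p)$, that is, the partition function of the hard-core model on it. Its expectation is known to have only real zeros, while for $p=1/2$ the polynomial itself typically has a non-real zero. We determine how many zeros are non-real and where they lie. Whenever $p\to0$ and $d=np\to\infty$, however slowly, $(\pi+o(1))/p$ of the $(2+o(1))p^{-1}\log d$ zeros are non-real. We find the limiting distribution of the zeros at every scale. The non-real ones gather on two arcs of logarithmic spirals, which meet the positive axis at $(e^2/2+o(1))\,d/\log d$. For fixed $p$ the count is governed by the partial theta function. In particular, for $n$ in a set of density one, almost every graph on $n$ vertices has exactly two non-real independence roots.
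\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices and let $X_k$ be the number of its independent sets of size $k$. The independence polynomial of $G$ is
\[
Z(x):=\sum_{k=0}^nX_kx^k .
\]
It is the partition function of the hard-core model at fugacity $x$, and its zeros are the Lee--Yang zeros of that model. In this paper $G$ is the Erd\H{o}s--R\'enyi graph $G(n,p)$, with $p=p(n)$. Zeros are counted with multiplicity, and \emph{with high probability} means with probability tending to one as $n\to\infty$. Set $q:=1-p$, $d:=np$, and
\[
m_k:=\E X_k=\binom nk q^{\binom k2},\qquad F(x):=\E Z(x)=\sum_{k=0}^nm_kx^k .
\]

All zeros of $F$ are real \cite{BN,BDM}. The same is not true of $Z$: Brown and Nowakowski \cite{BN} showed that for $p=1/2$ it has a non-real zero with high probability. This leaves open how many zeros of $Z$ are non-real, and where they are. Our main result answers the first question under the assumption
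\begin{equation}\label{eq:A}
p\to0\qquad\text{and}\qquad d\to\infty .
\end{equation}

\begin{theorem}\label{thm:count}
Assume \eqref{eq:A}. Then
\[
p\cdot\#\{\text{non-real zeros of }Z\}\longrightarrow\pi\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
The degree of $Z$ is $(2+o(1))p^{-1}\log d$ with high probability \cite{Frieze}. Thus the proportion of non-real zeros is asymptotic to $\pi/(2\log d)$. No rate is required in \eqref{eq:A}, so the theorem also covers large constant average degree. Namely, given $\vep>0$, for every large fixed $d$ and all large $n$, the number of non-real zeros for $G(n,d/n)$ is within $\vep n/d$ of $\pi n/d$ with probability at least $1-\vep$.
\end{remark}

We turn to the location of the zeros. The largest relevant scale is
\[
\Lambda:=\frac{m_K}{m_{K+1}},\qquad\text{where}\quad K:=\max\{k:m_k\ge1\}.
\]
Under \eqref{eq:A} one has $\Lambda=(e^2/2+o(1))\,d/\log d$, see Lemma \ref{lem:K}. Arguments of complex numbers are taken in $[-\pi,\pi]$, and $\C^*:=\C\setminus\{0\}$.

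\begin{dfn}[The limiting measures]
Let $W$ be the principal branch of the Lambert function, $W(z)e^{W(z)}=z$. Parametrize the negative half-line by $z=-r$, and set
\[
\Gamma:=\{e^{-|\theta|+i\theta}:\ |\theta|\le\pi\}.
\]
Let $\nu_1$ be the measure $\pi^{-1}\Im W(-r+i0)\,dr/r$ on $r>1/e$. Let $\nu_2$ be $dr/r$ on $r>0$. Let $\nu_3$ be the sum of $dr/r$ on $0<r<e^{-\pi}$ and of $|\theta|\,d\theta/\pi$ on $\Gamma$.
\end{dfn}

The curve $\Gamma$ is a loop around the origin through $1$ and $-e^{-\pi}$, and $\nu_3(\Gamma)=\pi$.

\begin{theorem}\label{thm:law}
Assume \eqref{eq:A}, and let $\lambda_n>0$. In each of the following cases,
\[
p\sum_{x:\,Z(x)=0}f(x/\lambda_n)\longrightarrow\int f\,d\nu\qquad\text{in probability.}
\]
\begin{enumerate}
\item[(i)] $\lambda_n=1/d$, $\nu=\nu_1$, and $f\in C_c(\C)$.
\item[(ii)] $d\lambda_n\to\infty$, $\lambda_n/\Lambda\to0$, $\nu=\nu_2$, and $f\in C_c(\C^*)$.
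\item[(iii)] $\lambda_n=\Lambda$, $\nu=\nu_3$, and $f$ is bounded and continuous on $\C$ and vanishes near $0$.
\end{enumerate}
\end{theorem}

These theorems allow for $o(1/p)$ stray non-real zeros inside the loop. If the graph is not too sparse, there are none. For $\vep>0$ let
\[
\Omega_\vep:=\{x\in\C^*:\ |x|\le\Lambda e^{-|\arg x|-\vep}\}.
\]

\begin{theorem}\label{thm:free}
Assume that $p\to0$ and $n^2p^3/(\log n)^4\to\infty$. Fix $\vep>0$. With high probability, every zero of $Z$ in $\Omega_\vep$ is real, negative and simple.
\end{theorem}

For fixed $p$ the answer involves the partial theta function
\[
\Theta_q(z):=\sum_{i\ge0}q^{i(i+1)/2}z^i .
\]
We recall the following from \cite{KS,Kostov}. There are numbers $0=\tilde q_0<\tilde q_1<\tilde q_2<\cdots$, tending to one, such that for $\tilde q_j<q<\tilde q_{j+1}$ the function $\Theta_q$ has exactly $2j$ non-real zeros and all its real zeros are simple. Numerically, $\tilde q_1=0.3092\ldots$ and $\tilde q_2=0.5169\ldots$

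\begin{theorem}\label{thm:dense}
Fix $p$ with $\tilde q_j<1-p<\tilde q_{j+1}$. Let $n\to\infty$ along a sequence on which
\begin{equation}\label{eq:regular}
m_K\to\infty\qquad\text{and}\qquad m_{K+1}\to0 .
\end{equation}
With high probability, $Z$ has exactly $2j$ non-real zeros. Divided by $\Lambda$, they converge in probability to the reciprocals of the non-real zeros of $\Theta_q$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:regular} is the usual condition for one-point concentration of the independence number. It holds along a set of integers of density one, see Remark \ref{rem:density}. Along such a set, with high probability, $G(n,1/2)$ has exactly two non-real independence roots, and $Z$ is real-rooted for every fixed $p>1-\tilde q_1=0.6907\ldots$
\end{remark}

\subsection{Background, earlier work, and open directions}

Independence polynomials of line graphs, and more generally of claw-free graphs, have only real zeros \cite{HL,CS}. Over all graphs the zeros are dense in $\C$ \cite{BHN}. For graphs of maximum degree $\Delta$ there are zero-free regions of size of order $1/\Delta$, which are tied to the local lemma and to approximate counting \cite{SS,PR}.

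For random graphs, the real-rootedness of $F$ was proved in \cite{BN} for $p=1/2$, and by Brown, Dilcher and Manna \cite{BDM} for all $p$. Up to scaling, $F$ is a multiplicative Hermite polynomial. See \cite{Kab} for the zero distribution of these polynomials. For $Z$ itself, besides the non-real zero of \cite{BN}, Gubarev \cite[Section 10]{Gub} showed for $p=1/2$ that the real zeros of modulus $O(1/n)$ are close to zeros of $F$. This concerns a bounded number of zeros. We know of no earlier result on the number of non-real zeros, or on the distribution of the zeros of $Z$, in the ranges considered here.

The closest work on sparse graphs is by Chen, Wang and Zhang \cite{CWZ}. For random regular graphs of fixed degree $d$ they obtain a zero-free neighborhood of the positive axis up to the replica symmetry breaking threshold. For large $d$ that threshold agrees with the condensation point predicted in \cite{BKZZ}, at fugacity $(e^2/2+o(1))\,d/\log d$. This is where the loop $\Lambda\Gamma$ meets the positive axis. A zero-free region for the antiferromagnetic Ising model is proved in \cite{BHLLR}. Both papers use second moments at complex parameters near the real axis.

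It is asked in \cite{CWZ} whether their zero-free region extends to $G(n,d/n)$ with $d$ fixed. We do not answer that question. Theorem \ref{thm:free} gives zero-freeness off the negative axis up to the loop, but only for $d\gg n^{1/3}(\log n)^{4/3}$. For smaller $d$ our results concern all but $o(1/p)$ zeros. The exact range of validity of Theorem \ref{thm:free}, and the limiting distribution for fixed $d$, remain open.

\subsection{Outline of the proofs}

Near the negative axis $|F(x)|$ is smaller than $F(|x|)$ by a factor that can be as small as about $e^{-\pi^2/(2p)}$. For small $p$, concentration of the coefficients is therefore of little use, and for sparse graphs the ratios $X_k/m_k$ are not even close to one.

Instead we expand $Z$ in the centered edge variables, as in \cite{Janson}, and group the terms by the number of vertices involved. This turns out to be the Newton series of the sequence $k\mapsto X_k/m_k$. Second moment bounds show that, up to negligible errors, $X_k/m_k$ is a \emph{polynomial} $T(k)$ of degree $h=o(1/p)$. Hence $Z$ is close to $M(x)=\sum_km_kT(k)x^k$ inside the loop.

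Under the assumption of Theorem \ref{thm:free} the constant term of $T$ dominates, and Rouch\'e's theorem applies. Expansion in the noise, second moments and Rouch\'e's theorem were combined in this way by Basak and Zeitouni \cite{BZ} to exclude outliers of perturbed Toeplitz matrices. In general the expansion gives only an upper bound on $|Z|$. It is matched on the positive axis by the argument of Frieze \cite{Frieze}, and the maximum principle then yields Theorem \ref{thm:law}.

Potential theory cannot tell real zeros from nearly real ones, so Theorem \ref{thm:count} needs a further step. Whatever the coefficients of $T$, the function $\sigma\mapsto M(-e^\sigma)$ is orthogonal, for a Gaussian weight, to all polynomials of degree less than $n-h$. For $T=1$ this is a biorthogonality relation of the type studied in \cite{CW}. By the classical argument for quasi-orthogonal polynomials \cite[Section 3.3]{Sz}, the function has at least $n-h$ sign changes. We prove a stable version of that argument, which survives the passage from $M$ to $Z$.

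\subsection*{Organization and conventions}

Section \ref{sec:F} collects estimates for $F$, and Section \ref{sec:exp} contains the expansion. Theorem \ref{thm:law} is proved in Section \ref{sec:law}, Theorem \ref{thm:count} in Section \ref{sec:count}, and the other two theorems in Section \ref{sec:rouche}. Appendix \ref{sec:app} proves the known separation property of the zeros of $F$.

Throughout, $d\to\infty$, $p\le p_0$ for some fixed $p_0<1$, and $n$ is large. We write
\[
\beta:=-\log q\asymp p,\qquad L:=\log d,\qquad (k)_j:=k(k-1)\cdots(k-j+1).
\]
The constants $c,C>0$ depend only on $p_0$ and may change from line to line.

\section{Estimates for the expected polynomial}\label{sec:F}

Let $\rho_k:=m_k/m_{k+1}=(k+1)e^{\beta k}/(n-k)$, so that $\Lambda=\rho_K$. Then
\begin{equation}\label{eq:rho}
\log\frac{\rho_{k+1}}{\rho_k}=\beta+\log\frac{k+2}{k+1}+\log\frac{n-k}{n-k-1}\ge\beta .
\end{equation}
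For $0<\lambda\le\Lambda$ let $\ell=\ell(\lambda)$ be the least index with $\rho_\ell\ge\lambda$. Put $a_i(\lambda):=m_{\ell+i}\lambda^i/m_\ell$ for $i\in\mathbb Z$, with $m_k=0$ outside $[0,n]$. Note that $\ell(\Lambda)=K$. We abbreviate $a_i:=a_i(\Lambda)$. By \eqref{eq:rho}, for every $b\ge0$,
\begin{equation}\label{eq:a}
a_i(\lambda)\le e^{-\beta|i|(|i|-1)/2},\qquad\sum_ia_i\le\frac C\beta,\qquad\sum_ia_ie^{b|i|}\le e^{C(1+b)^2/\beta}.
\end{equation}
Finally, let $\kappa(\lambda):=\lambda F'(\lambda)/F(\lambda)$.

\begin{lemma}\label{lem:K}
We have $\beta K=(2+o(1))L$ and $e^{\beta K/2}\asymp\Lambda\asymp d/L$. If $p\to0$ then $\Lambda=(e^2/2+o(1))\,d/L$. For each fixed $D$, $\kappa(\lambda)\le2K$ for all $0<\lambda\le\Lambda e^D$.
\end{lemma}

\begin{proof}
If $k\to\infty$ and $k=o(n)$, then $m_k^{1/k}=(1+o(1))(en/k)e^{-\beta(k-1)/2}$. For $k\sim yL/\beta$ this tends to infinity if $0<y<2$ and to zero if $y>2$. As $(m_k)$ is log-concave, $\beta K\sim2L$. Taking $k=K$ and $k=K+1$ gives $e^{\beta K}=(en/K)^2e^{O(\beta)+o(1)}$. The claims on $\Lambda=\rho_K$ follow.

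By \eqref{eq:a}, $1\le F(\lambda)/(m_K\lambda^K)\le e^{C(1+|D|)^2/\beta}$ for $\lambda=\Lambda e^D$. Since $\log F(e^\sigma)$ is convex, $\kappa$ is increasing and
\[
\kappa(\Lambda e^D)\le\log F(\Lambda e^{D+1})-\log F(\Lambda e^D)\le K+C(2+|D|)^2/\beta\le 2K.\qedhere
\]
\end{proof}

Suppose that $p\to0$, $d\lambda\to\infty$ and $\lambda\le\Lambda$. Then $\beta\ell\to\infty$ and $\beta(n-\ell)\to\infty$. So the expression in \eqref{eq:rho} is $\beta(1+o(1))$ for $k=\ell+O(1/\beta)$, and
\begin{equation}\label{eq:gauss}
\beta\log a_i(\lambda)=-\tfrac12(\beta i)^2+o(1)\qquad\text{uniformly for }\beta i\text{ bounded.}
\end{equation}

The next lemma is from \cite{BDM}. A proof is included in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:mesh}
The zeros of $F$ are $-r_1,\dots,-r_n$, where $r_1>0$ and $r_{i+1}>e^\beta r_i$.
\end{lemma}

It follows that the open sets
\[
Q_i:=\{x\in\C^*:\ \big|\log(|x|/r_i)\big|<\beta/2,\ \ \pi-|\arg x|<\beta/2\}
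\]
are disjoint. We call $x\in\C^*$ \emph{admissible} if it lies in none of them. Let $S(x):=\sum_i|x/(x+r_i)|$. The ratio $x^jF^{(j)}(x)/F(x)$ is $j!$ times the $j$-th elementary symmetric function of the numbers $x/(x+r_i)$. Therefore
\begin{equation}\label{eq:deriv}
|x^jF^{(j)}(x)|\le S(x)^j|F(x)|\qquad\text{if }F(x)\ne0 .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $\theta=\arg x$. If $|\theta|<\pi$ then $S(x)\le\kappa(|x|)/\cos(\theta/2)$. If $x$ is admissible then
\[
|F(x)|\ge c\beta^2e^{-\theta^2/(2\beta)}F(|x|)\qquad\text{and}\qquad S(x)\le C\kappa(|x|)+\frac C\beta\log\Big(2+\frac1\beta\Big).
\]
\end{lemma}

\begin{proof}
With $\tau_i:=\log(|x|/r_i)$ we have
\[
\frac{|x|+r_i}{|x+r_i|}=e^{\phi(\tau_i)},\qquad\phi(\tau):=\frac12\log\frac{\cosh\tau+1}{\cosh\tau+\cos\theta}.
\]
The function $\phi$ is even, non-negative and non-increasing in $|\tau|$, and $e^{\phi(0)}=1/\cos(\theta/2)$. Since $\kappa(|x|)=\sum_i|x|/(|x|+r_i)$, the first claim follows.

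If $x$ is admissible then $\cosh\tau_i+\cos\theta\ge c\max(|\tau_i|,\beta)^2$. Hence $e^{\phi(\tau_i)}\le1+C/\max(|\tau_i|,\beta)$. The $\tau_i$ are $\beta$-separated, so summing separately over $|\tau_i|>1$ and $|\tau_i|\le1$ gives the bound on $S$.

Next, $\int_\R\phi=\theta^2/2$. This follows on differentiating in $\theta$, because $\int_\R\sin\theta\,(\cosh\tau+\cos\theta)^{-1}d\tau=2\theta$. On each side of the origin, bound the nearest term $\phi(\tau_i)$ by $\log(C/\beta)$, and every other term by the mean of $\phi$ over $[|\tau_i|-\beta,|\tau_i|]$. This gives
\[
\log\frac{F(|x|)}{|F(x)|}=\sum_i\phi(\tau_i)\le2\log\frac C\beta+\frac{\theta^2}{2\beta}.\qedhere
\]
\end{proof}

We close the section with the limiting potentials of $F$. Set
\[
V(z):=\Re\big(W(z)+\tfrac12W(z)^2\big),\qquad\Phi(z):=\tfrac12\big((\log|z|)^2-(\arg z)^2\big).
\]
The function $V$ is continuous on $\C$ and harmonic off $(-\infty,-1/e]$. The function $\Phi$ is continuous on $\C^*$ and harmonic off the negative axis.

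\begin{lemma}\label{lem:Flimit}
Assume \eqref{eq:A}. The following hold locally uniformly on $\C\setminus(-\infty,0]$.
\begin{enumerate}
\item[(a)] If $d\lambda_n\to t\in[0,\infty)$, then $\beta\log|F(\lambda_nz)|\to V(tz)$.
\item[(b)] If $d\lambda_n\to\infty$, $\lambda_n\le\Lambda$ and $\ell=\ell(\lambda_n)$, then $\beta\log\big|F(\lambda_nz)/(m_\ell(\lambda_nz)^\ell)\big|\to\Phi(z)$.
\end{enumerate}
Moreover $V(-r)\ge V(r)-\pi^2/2$ for $r\ge0$.
\end{lemma}

\begin{proof}
First let $z>0$. In (b), by \eqref{eq:a} and \eqref{eq:gauss},
\[
\beta\log\sum_ia_i(\lambda_n)z^i\to\max_{y\in\R}\,(y\log z-y^2/2)=\Phi(z).
\]
In (a) with $t=0$, use $1\le F(\lambda_nz)\le e^{n\lambda_nz}$. If $t>0$, Stirling's formula gives
\[
\beta\log\big(m_k(\lambda_nz)^k\big)=y\log(etz/y)-y^2/2+o(1)
\]
for bounded $y=\beta k$, and the terms decay geometrically once $y$ exceeds a large constant. The maximum over $y$ is attained at $y=W(tz)$ and equals $V(tz)$.

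In either case let $g_n$ be the $\beta$-th power of the normalized polynomial, with the branch that is positive for $z>0$. By Lemma \ref{lem:mesh} it is holomorphic on the slit plane. It is locally uniformly bounded, because $|g_n(z)|\le g_n(|z|)$ and $\log g_n(e^\sigma)$ is convex. Vitali's theorem now gives (a) and (b).

Finally, (a) and Lemma \ref{lem:lower} give $V(re^{i\theta})\ge V(r)-\theta^2/2$ for $|\theta|<\pi$. Let $\theta\to\pi$.
\end{proof}

\section{The dominant part and bounds on the remainder}\label{sec:exp}

In this section we construct the polynomial $M$ and compare it with $Z$ and $F$. The starting point is an exact formula.

\begin{lemma}\label{lem:newton}
There are real random variables $\zeta_0=1$, $\zeta_1=0$, $\zeta_2,\dots,\zeta_K$ such that
\begin{equation}\label{eq:newton}
\frac{X_k}{m_k}=\sum_{j=0}^k\zeta_j\frac{(k)_j}{(K)_j}\quad(0\le k\le K),\qquad\E\zeta_j^2=\frac{\omega_j}{m_j}\binom Kj^2 .
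\end{equation}
Here $\omega_j$ is the probability that $G(j,p)$ has no isolated vertex.
\end{lemma}

\begin{proof}
For a pair $e$ of vertices let $\chi_e:=q^{-1}\mathbf 1\{e\notin G\}-1$. These variables are independent and centered, with variance $p/q$. For a set $H$ of pairs put $\chi_H:=\prod_{e\in H}\chi_e$.

The indicator that a given $k$-set is independent equals $q^{\binom k2}\sum_H\chi_H$, the sum running over all sets $H$ of pairs inside it. A set $H$ that covers exactly $j$ vertices lies inside $\binom nk(k)_j/(n)_j$ sets of size $k$. So the first formula holds with $\zeta_j:=\frac{(K)_j}{(n)_j}\sum_H\chi_H$, summed over all $H$ that cover exactly $j$ vertices.

The $\chi_H$ are orthogonal, and $\E\chi_H^2=(p/q)^{|H|}$. The sum of $(p/q)^{|H|}$ over all $H$ covering exactly a given $j$-set is $q^{-\binom j2}\omega_j$. This gives the second formula.
\end{proof}

We truncate the series at
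\[
h:=\Big\lceil\frac1{\beta\sqrt L}\Big\rceil,\qquad\text{and set}\qquad N:=K-h,\qquad\gamma:=\frac{pK^4}{n^2}\asymp\frac{L^4}{pd^2}.
\]
Then $h=o(K)$, $\beta h\le C$ and $hL\ge\sqrt L/\beta$. Under \eqref{eq:A}, also $\beta h\to0$. Define
\[
T(k):=\sum_{j=0}^h\zeta_j\frac{(k)_j}{(K)_j},\qquad Y(b):=\sum_{j=2}^hb^j|\zeta_j|,
\]
and
\begin{equation}\label{eq:M}
M(x):=\sum_{k=0}^nm_kT(k)x^k=\sum_{j=0}^h\frac{\zeta_j}{(K)_j}\,x^jF^{(j)}(x).
\end{equation}
The following three statements are the main results of the section. We write $\|\cdot\|$ for the $L^2(\P)$ norm.

\begin{lemma}\label{lem:moments}
For $b\ge1$,
\[
\sum_{j=2}^hb^j\|\zeta_j\|\le e^{Cb^4\gamma}\qquad\text{and}\qquad\sum_{h<j\le N}\|\zeta_j\|\le4e^{-hL/6}.
\]
The first sum tends to zero if $b^4\gamma\to0$.
\end{lemma}

\begin{lemma}\label{lem:good}
Assume \eqref{eq:A}. There is a deterministic sequence $\delta_n\to0$ such that the following hold with high probability.
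\begin{enumerate}
\item[(G1)] $X_k=0$ for $k>K+1$, and $X_k\le\beta^{-2}m_k$ for $N<k\le K+1$.
\item[(G2)] $\sum_{h<j\le N}|\zeta_j|\le e^{-hL/7}$.
\item[(G3)] $1+Y(L)\le e^{\delta_n/\beta}$.
\item[(G4)] $Z(\lambda)\ge e^{-\delta_n/\beta}m_k\lambda^k$ for all $k\le N$ and all $0<\lambda\le d^2$.
\end{enumerate}
\end{lemma}

We call a graph \emph{good} if it satisfies (G1)--(G4). A convergence statement that holds along every sequence of good graphs holds in probability.

\begin{proposition}\label{prop:approx}
Assume \eqref{eq:A}. The following hold uniformly over good graphs.
\begin{enumerate}
\item[(a)] Uniformly for $\tau$ in compact subsets of $(0,\infty)$ and $|x|\le\Lambda e^{-\tau}$,
\[
|Z(x)-M(x)|\le F(|x|)\exp\Big(-\frac{\tau^2-o(1)}{2\beta}\Big).
\]
\item[(b)] If $F(x)\ne0$ then $|M(x)/F(x)-1|\le Y(2S(x)/K)$.
\item[(c)] If $|x|=\Lambda e^D$ with $D\in\R$, then $|M(x)|\le m_K|x|^Ke^{C(1+|D|)^2/\beta}$.
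\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
A graph on $j$ vertices with no isolated vertex has at least $\lceil j/2\rceil$ edges. A union bound gives
\[
\omega_j\le\min\{1,(ejp)^{\lceil j/2\rceil}\}\le(ejp)^{j/2}.
\]
For $j\le h$ we also have
\[
\frac1{m_j}\binom Kj^2=e^{\beta\binom j2}\binom Kj\frac{(K)_j}{(n)_j}\le\Big(\frac{CK^2}{jn}\Big)^j.
\]
Thus $b^j\|\zeta_j\|\le(v/j)^{j/4}$ with $v=Cb^4\gamma$. The sum over $j\ge2$ tends to zero with $v$. It is at most $e^{2v}$, since $(16v/j)^{j/4}\le e^{4v/e}$.

Now let $h<j\le N$ and $s:=\min(j,K-j)\ge h$. The sequence $\binom nj^{1/j}$ is decreasing, and $m_K\ge1$. Hence $\binom nj\ge e^{\beta j(K-1)/2}$, and so
\[
m_j\ge e^{\beta j(K-j)/2}\ge e^{s\beta K/4}.
\]
Also $\binom Kj\le(eK/s)^s\le(CL^{3/2})^s$. Since $\beta K\sim2L$, we get $\E\zeta_j^2\le e^{-sL/3}$. Each value of $s$ occurs at most twice, and the second bound follows.
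\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
We have $m_{K+2}\le1/\Lambda\to0$ and $(h+1)\beta^2\to0$, so Markov's inequality gives (G1). Together with Lemma \ref{lem:moments} it also gives (G2), and the bound $Y(L)\le\beta^{-1}e^{CL^4\gamma}$. The latter implies (G3), because $\beta L^4\gamma\le CL^8/d^2\to0$.

We turn to (G4). If $p\ge n^{-3/5}$ then $\gamma\to0$. In that case $\max_{k\le N}|X_k/m_k-1|\le\sum_{j=2}^N|\zeta_j|\to0$ in probability, and we are done.

Let $p<n^{-3/5}$, and fix $0<\lambda\le d^2$. Let $Z_N$ and $F_N$ be the parts of $Z$ and $F$ of degree at most $N$. By \eqref{eq:newton} and Lemma \ref{lem:moments}, $\|Z_N(\lambda)\|\le Ce^{C\gamma}F_N(\lambda)$. The Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\P\big(Z(\lambda)\ge F_N(\lambda)/2\big)\ge ce^{-C\gamma}.
\end{equation}
For a vertex $v$ we have $Z_{G-v}(\lambda)\le Z_G(\lambda)\le(1+\lambda)Z_{G-v}(\lambda)$. So changing the edges at one vertex changes $\log Z(\lambda)$ by at most $3L$. By the bounded differences inequality,
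\[
\P\big(|\log Z(\lambda)-\E\log Z(\lambda)|\ge t\big)\le2e^{-2t^2/(9nL^2)}.
\]
Take $t:=C_1L\sqrt{n(\gamma+\log n)}$, with $C_1$ so large that this bound is below both $n^{-3}$ and the right side of \eqref{eq:PZ}. Then $\E\log Z(\lambda)\ge\log(F_N(\lambda)/2)-t$. Hence $Z(\lambda)\ge\frac12e^{-2t}F_N(\lambda)$ with probability at least $1-n^{-3}$. Note that
\[
\beta t\le CL^3d^{-1/2}+Cn^{-1/10}(\log n)^{3/2}\to0 .
\]
Take a union bound over the $O(n\log n)$ points $\lambda\in[1/(en),d^2]$ with $n\log\lambda\in\mathbb Z$. Between consecutive points $Z$ increases, and $F_N$ grows by a factor at most $e$. For $\lambda\le1/n$ we have $Z(\lambda)\ge1$ and $F_N(\lambda)\le e$. This proves (G4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For $j\le h$ we have $(K)_j\ge(K/2)^j$. Part (b) then follows from \eqref{eq:M} and \eqref{eq:deriv}. The same inequality gives
\begin{equation}\label{eq:T}
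|T(k)|\le(1+Y(4))\max\Big\{1,\frac k{2K}\Big\}^h\le e^{\delta_n/\beta}\cdot
\begin{cases}1,&k\le2K,\\ e^{k-K},&k>2K.\end{cases}
\end{equation}
With \eqref{eq:a} this proves (c).

For (a), let $0<\lambda:=|x|\le\Lambda e^{-\tau}$. By \eqref{eq:newton} and (G2),
\[
|Z(x)-M(x)|\le e^{-hL/7}F(\lambda)+\sum_{k>N}\big(X_k+m_k|T(k)|\big)\lambda^k .
\]
The first term is small enough, since $hL\ge\sqrt L/\beta$. Put $B:=m_K\Lambda^K(\lambda/\Lambda)^N$. For $k>N$ we have $m_k\lambda^k\le a_{k-K}B$. Also $a_ie^i\le e^{-i}$ for $i>K$, by \eqref{eq:a}. So (G1), \eqref{eq:a} and \eqref{eq:T} bound the sum over $k>N$ by $e^{o(1/\beta)}B$.

It remains to compare $B$ with $F(\lambda)$. Let $i:=\lfloor\tau/\beta\rfloor\ge h$. By \eqref{eq:gauss},
\[
F(\lambda)\ge m_{K-i}\lambda^{K-i}=Ba_{-i}(\Lambda/\lambda)^{i-h}\ge Ba_{-i}e^{\tau(i-h)}=B\exp\Big(\frac{\tau^2+o(1)}{2\beta}\Big).\qedhere
\]
\end{proof}

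\section{Convergence of potentials and proof of Theorem \ref{thm:law}}\label{sec:law}

In this section and the next we assume \eqref{eq:A} and fix an arbitrary sequence of good graphs. All arguments are deterministic, and apply equally along subsequences. Let $\Psi:=\Phi$ on $\{0<|z|\le e^{-|\arg z|}\}$, and $\Psi:=0$ on the rest of $\C^*$. The function $\Psi$ is continuous, since $\Phi$ vanishes on $\Gamma$.

\begin{proposition}\label{prop:pot}
\leavevmode
\begin{enumerate}
\item[(a)] If $d\lambda_n\to t\in[0,\infty)$, then $\beta\log|Z(\lambda_nz)|\to V(tz)$ in $\Lloc(\C)$.
\item[(b)] If $d\lambda_n\to\infty$, $\lambda_n/\Lambda\to0$ and $\ell=\ell(\lambda_n)$, then
\[
\beta\log\Big|\frac{Z(\lambda_nz)}{m_\ell(\lambda_nz)^\ell}\Big|\to\Phi(z)\qquad\text{in }\Lloc(\C^*).
\]
\item[(c)] In $\Lloc(\C^*)$,
\[
\beta\log\Big|\frac{Z(\Lambda z)}{m_K(\Lambda z)^K}\Big|\to\Psi(z)\qquad\text{and}\qquad\beta\log\Big|\frac{M(\Lambda z)}{m_K(\Lambda z)^K}\Big|\to\Phi(z).
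\]
\end{enumerate}
In each case the convergence also holds in $L^1$ on compact segments of $(-\infty,0)$.
\end{proposition}

We use the following facts \cite[Theorems 3.2.12 and 3.2.13]{Hor}. Let $u_n$ be subharmonic on a domain and locally uniformly bounded above. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function. If $u_n\to v$ in $\Lloc$ with $v$ subharmonic, then $\limsup u_n\le v$ everywhere. If moreover $v$ is continuous and $I$ is a compact segment, then $\limsup\sup_I(u_n-v)\le0$ and $\int_Iu_n\to\int_Iv$, since arc length on $I$ has a continuous potential. Hence $u_n\to v$ in $L^1(I)$.

\begin{lemma}\label{lem:max}
Let $u_n$ be subharmonic on a domain and locally uniformly bounded above. Let $U$ be continuous there, and harmonic off a closed null set $E$. Suppose that $\limsup u_n\le U$ almost everywhere, and that each component of the complement of $E$ contains a point at which $\liminf u_n\ge U$. Then $u_n\to U$ in $\Lloc$, and in $L^1$ on compact segments.
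\end{lemma}

\begin{proof}
No subsequence tends to $-\infty$. Let $v$ be a subharmonic limit point. Then $v\le U$ almost everywhere, and hence everywhere by the sub-mean value property. On each component, $v-U$ is subharmonic and attains the value zero. By the maximum principle $v=U$ off $E$, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pot}]
In (c) put $\lambda_n:=\Lambda$. Let $u_n$ be the normalized logarithm of $|Z|$ in the statement, and $v_n$ the same expression with $M$ in place of $Z$. Let $U_F$ be the corresponding limit in Lemma \ref{lem:Flimit}.

\emph{Upper bounds.} Fix $z\notin(-\infty,0]$. By Lemmas \ref{lem:K} and \ref{lem:lower}, $S(\lambda_nz)/K$ is bounded. So Proposition \ref{prop:approx}(b) and (G3) give $\limsup v_n(z)\le U_F(z)$. If $\lambda_n|z|\le\Lambda e^{-\tau}$ for large $n$, Proposition \ref{prop:approx}(a) then gives
\[
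\limsup u_n(z)\le\max\{U_F(z),\,U_F(|z|)-\tau^2/2\}.
\]
In (a) and (b) we may take $\tau$ arbitrarily large, so $\limsup u_n(z)\le U_F(z)$. In (c) with $|z|<1$, take $\tau=-\log|z|$. The bound becomes $\max\{\Phi(z),0\}=\Psi(z)$. For $|z|\ge1$ and any $\tau>0$, (G1) gives
\[
|Z(\Lambda z)|\le Z(\Lambda e^{-\tau})(e^\tau|z|)^{K+1}.
\]
Hence $\limsup u_n(z)\le\Psi(e^{-\tau})=\tau^2/2$, and so $\limsup u_n(z)\le0=\Psi(z)$.

The functions $u_n$ are locally uniformly bounded above, because $u_n(z)\le u_n(|z|)$ and $u_n(e^\sigma)$ is convex, and also increasing in case (a). The same holds for $v_n$ in (c). Indeed, \eqref{eq:M}, \eqref{eq:deriv} and Lemma \ref{lem:K} give $|M(x)|\le(1+Y(4))F(|x|)$ when $|x|/\Lambda$ is bounded.

\emph{Lower bounds.} We check the last hypothesis of Lemma \ref{lem:max}. In (a) we have $u_n(0)=0=V(0)$. In (b), \eqref{eq:rho} gives $\rho_N=\Lambda e^{-o(1)}$, so $\ell\le N$. Then (G4) with $k=\ell$ gives $\liminf u_n(1)\ge0=\Phi(1)$.

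In (c), $\Psi$ is harmonic off $\Gamma\cup[-e^{-\pi},0)$. The complement of this set in $\C^*$ has two components, which contain $1/e$ and $e$ respectively. Use (G4) with $k=K-\lfloor1/\beta\rfloor$ at the first point and with $k=N$ at the second. By \eqref{eq:gauss},
\[
\liminf u_n(1/e)\ge\tfrac12=\Psi(1/e),\qquad\liminf u_n(e)\ge0=\Psi(e).
\]
Finally, by Proposition \ref{prop:approx}(a), the normalized logarithm of $|Z-M|$ at $z=1/e$ is at most $o(1)$. So $\liminf v_n(1/e)\ge\frac12=\Phi(1/e)$. Lemma \ref{lem:max} now gives all the claims.
\end{proof}

For a polynomial $P$, let $\sN_P(r)$ be its number of zeros in $|x|\le r$.

\begin{lemma}\label{lem:jensen}
We have $\sN_Z(e\Lambda)=K+o(1/\beta)$. Moreover,
\begin{align}
\sN_M(\Lambda e^D)&=K+(D+o(1))/\beta&&\text{locally uniformly in }D,\label{eq:NM1}\\
\sN_M(\Lambda e^D)&\le K+C(1+|D|)/\beta&&\text{for all }D\in\R.\label{eq:NM2}
\end{align}
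\end{lemma}

\begin{proof}
Let $J_n(D)$ be the mean of $\beta\log|M(x)/(m_Kx^K)|$ over $|x|=\Lambda e^D$. By Jensen's formula, $J_n$ is convex with right derivative $\beta(\sN_M(\Lambda e^D)-K)$. By Proposition \ref{prop:pot}(c), $J_n(D)\to D^2/2-\pi^2/6$ in $\Lloc(\R)$. By convexity, $J_n$ and its right derivative converge locally uniformly. This is \eqref{eq:NM1}. The claim on $Z$ follows in the same way, since $\Psi=0$ for $|z|>1$.

Proposition \ref{prop:approx}(c) gives $J_n(D)\le C(1+|D|)^2$. Then also $J_n(D)\ge2J_n(0)-J_n(-D)\ge-C(1+|D|)^2$. The right derivative at $D$ is at most the slope of the chord over $[D,D+1+|D|]$, which gives \eqref{eq:NM2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Apply $(2\pi)^{-1}\Delta$ to the limits in Proposition \ref{prop:pot}. Since $p/\beta\to1$, the measures $p\sum\delta_{x/\lambda_n}$ converge vaguely to $(2\pi)^{-1}\Delta U$, with $U=V,\Phi,\Psi$ in the three cases. In (iii), only $o(1/p)$ zeros have modulus above $e\Lambda$, by Lemma \ref{lem:jensen} and (G1). So $f$ need not vanish near infinity.

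We compute the Laplacians in the coordinates $z=e^{\sigma+i\theta}$. We have $\partial_\theta V=-\Im W$ and $\partial_\theta\Phi=-\theta$. Across the negative axis these derivatives jump by $2\Im W(-r+i0)$ and by $2\pi$. This gives $\nu_1$, $\nu_2$, and the part of $\nu_3$ on the axis. Along $\Gamma=\{\sigma=-|\theta|\}$ the normal derivative of $\Psi$ jumps by $|\nabla\Phi|=\sqrt2\,|\theta|$, and arc length is $\sqrt2\,d\theta$. This gives the density $|\theta|/\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

Let $w$ be the Gaussian density with mean $-\beta/2$ and variance $\beta$. Set $g(\sigma):=M(-e^\sigma)$.

\begin{lemma}\label{lem:orth}
For every polynomial $P$ of degree less than $n-h$, we have $\int_\R gPw=0$.
\end{lemma}

\begin{proof}
Completing the square,
\[
\int_\R e^{k\sigma}P(\sigma)w(\sigma)\,d\sigma=q^{-\binom k2}\tilde P(k),\qquad\tilde P(k):=\int_\R P(\sigma+\beta k)w(\sigma)\,d\sigma .
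\]
Hence $\int gPw=\sum_{k=0}^n(-1)^k\binom nkT(k)\tilde P(k)$. This vanishes, because $T\tilde P$ is a polynomial of degree less than $n$.
\end{proof}

Fix $\vep\in(0,1)$ and put $\sigma_0:=\log\Lambda-\pi-\vep$. We glue $Z$ and $M$ at $\sigma_0$:
\[
f(\sigma):=\begin{cases}Z(-e^\sigma),&\sigma\le\sigma_0,\\ M(-e^\sigma),&\sigma>\sigma_0.\end{cases}
\]
Proposition \ref{prop:approx}(a) with $\tau=\pi+\vep$ gives, for large $n$,
\begin{equation}\label{eq:fg}
|f(\sigma)-g(\sigma)|\le e^{-(\pi^2/2+3\vep)/\beta}F(e^\sigma)\,\mathbf 1\{\sigma\le\sigma_0\}.
\end{equation}
Since $Z(0)=M(0)=1$, the function $f$ has finitely many zeros. Let $P$ be a non-zero real polynomial whose zeros are exactly the sign changes of $f$, all simple, with $fP\ge0$ almost everywhere. The key estimate, proved below, is that $|fP|w$ is never small on average.

\begin{lemma}\label{lem:avg}
There is a constant $C_0$, independent of $\vep$, with the following property. For each fixed $\eta\in(0,1)$, all large $n$ and all $\sigma\le\sigma_0$,
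\[
\frac1{2\eta}\int_{\sigma-\eta}^{\sigma+\eta}|fP|\,w\ \ge\ e^{-(\pi^2/2+C_0\eta)/\beta}\,F(e^\sigma)\,|P(\sigma)|\,w(\sigma).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:count} (assuming Lemma \ref{lem:avg})]
Since $\nu_3(\C\setminus\R)=\pi$, Theorem \ref{thm:law}(iii) shows that there are at least $(\pi-o(1))/p$ non-real zeros.

For the upper bound we claim that $\deg P\ge n-h$ for large $n$. Put
\[
I:=\int_{-\infty}^{\sigma_0}F(e^\sigma)|P(\sigma)|w(\sigma)\,d\sigma\in(0,\infty).
\]
If $\deg P<n-h$, then Lemma \ref{lem:orth} and \eqref{eq:fg} give
\[
\int_\R|fP|\,w=\int_\R(f-g)Pw\le e^{-(\pi^2/2+3\vep)/\beta}I .
\]
On the other hand, integrating Lemma \ref{lem:avg} over $\sigma\le\sigma_0$ gives
\[
\int_\R|fP|\,w\ge e^{-(\pi^2/2+C_0\eta)/\beta}I .
\]
These bounds contradict each other when $C_0\eta<3\vep$. The claim follows.

Let $R$ be the number of distinct real zeros of $Z$. The function $f$ changes sign at most $R$ times to the left of $\sigma_0$. It changes sign at most $n-\sN_M(e^{\sigma_0})$ times to the right, since $\deg M\le n$. So
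\[
n-h\le R+1+n-\sN_M(e^{\sigma_0}).
\]
By \eqref{eq:NM1} and $\beta h\to0$, this gives $R\ge K-(\pi+\vep+o(1))/\beta$. As $\deg Z\le K+1$, at most $(\pi+\vep+o(1))/\beta$ zeros are non-real. Since $\vep$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Write $\langle\cdot\rangle$ for the mean over $[\sigma-\eta,\sigma+\eta]$. By Jensen's inequality it suffices to bound the means of $\log w$, $\log|f|$ and $\log|P|$ from below. For the first,
\begin{equation}\label{eq:avgw}
\langle\log w\rangle=\log w(\sigma)-\eta^2/(6\beta).
\end{equation}

\emph{Step 1.} We claim that, uniformly in $\sigma\le\sigma_0$,
\begin{align}
\beta\langle\log|f|\rangle&\ge\beta\log F(e^\sigma)-\pi^2/2-o(1),\label{eq:avgf}\\
\beta\big(\sN_Z(e^\sigma)-\sN_Z(e^{\sigma-\eta})\big)&\le\eta+o(1).\label{eq:densZ}
\end{align}
It is enough to check this along an arbitrary sequence $\sigma_n\le\sigma_0$. Put $\lambda_n:=e^{\sigma_n}$. After passing to a subsequence, either $\lambda_n$ is as in part (a) of Proposition \ref{prop:pot}, or it is as in part (b), or $\lambda_n/\Lambda$ has a limit in $(0,e^{-\pi-\vep}]$.

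In the first two cases the window lies to the left of $\sigma_0$ for large $n$. In the third we use part (c), for $Z$ to the left of $\sigma_0$ and for $M$ to the right. The limit is $\Phi$ on both sides, since $\Psi=\Phi$ on $|z|\le e^{-\pi}$.

In every case the limit $U$ satisfies $U(-r)\ge U(r)-\pi^2/2$, and $U(r)$ is the limit of the normalized $\log F$ on the positive axis. Both facts come from Lemma \ref{lem:Flimit} and the formula for $\Phi$. The normalizations at $r$ and $-r$ agree. Convergence in $L^1$ on segments therefore gives
\[
\beta\langle\log|f|\rangle\ge\beta\langle\log F(e^{\,\cdot})\rangle-\pi^2/2-o(1).
\]
Since $\log F(e^\sigma)$ is convex, \eqref{eq:avgf} follows.

In the relevant annulus, the limiting zero measure lives on the negative axis and is at most $dr/r$. Here we use $\Im W\le\pi$, and the fact that $\Gamma$ does not meet $\{|z|<e^{-\pi}\}$. This gives \eqref{eq:densZ}.

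\emph{Step 2.} Let $A(D)$ be the number of zeros of $P$ within distance $D$ of $\sigma$. We claim that for large $n$,
\begin{equation}\label{eq:densP}
A(D)\le CD/\beta\qquad\text{for all }D\ge\eta\text{ and }\sigma\le\sigma_0,
\end{equation}
with $C$ independent of $\eta$ and $\vep$. The zeros to the left of $\sigma_0$ come from zeros of $Z$. Covering by intervals of length $\eta$ and using \eqref{eq:densZ}, they number at most $CD/\beta$. The point $\sigma_0$ contributes at most one. The zeros to the right of $\sigma_0$ number at most $\sN_M(e^{\sigma_0+D})-\sN_M(e^{\sigma_0})$. For $\eta\le D\le1$ this is at most $2D/\beta$, by \eqref{eq:NM1}. For $D\ge1$ it is at most $CD/\beta$, by \eqref{eq:NM1} and \eqref{eq:NM2}. This proves \eqref{eq:densP}.

\emph{Step 3.} We may assume $P(\sigma)\ne0$. For a real $s$ at distance $D_s>0$ from $\sigma$,
\[
\langle\log|\cdot-s|\rangle\ge\log D_s-8\min\{1,\eta^2/D_s^2\}.
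\]
Indeed, if $D_s\ge2\eta$, pair the points $\sigma\pm v$ and use $\frac12\log(1-v^2/D_s^2)\ge-\eta^2/D_s^2$. If $D_s<2\eta$, the mean is at least $\log\eta-1\ge\log D_s-2$. Summing over the zeros of $P$, all of which are real, and using \eqref{eq:densP},
\begin{equation}\label{eq:avgP}
\langle\log|P|\rangle-\log|P(\sigma)|\ge-8\int_\eta^\infty\frac{2\eta^2}{D^3}A(D)\,dD\ge-\frac{C\eta}\beta .
\end{equation}
Adding \eqref{eq:avgw}, \eqref{eq:avgf} and \eqref{eq:avgP} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:free} and \ref{thm:dense}}\label{sec:rouche}

Both proofs compare $Z$ directly with $F$.

\begin{lemma}\label{lem:rouche}
Suppose that $|Z-F|<|F|$ at every admissible point of a set $\mathcal A\subset\C^*$. Then each zero of $Z$ in $\mathcal A$ lies in some $Q_i$. If $\overline{Q_i}\subset\mathcal A$, that zero is real, negative and simple.
\end{lemma}

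\begin{proof}
The first claim is immediate. The boundary of $Q_i$ consists of admissible points, and $F$ has exactly one zero in $Q_i$. By Rouch\'e's theorem so does $Z$. As $Q_i$ is invariant under conjugation, this zero is real. It is negative because $Z$ has non-negative coefficients and $Z(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Here \eqref{eq:A} holds, $\gamma\to0$, and $L\ge\frac13\log n$. Consider a good graph, and an admissible $x\in\Omega_{\vep/2}$ with argument $\theta$. Proposition \ref{prop:approx}(a) with $\tau=|\theta|+\vep/2$, together with Lemma \ref{lem:lower}, gives
\[
\frac{|Z(x)-M(x)|}{|F(x)|}\le\frac C{\beta^2}\exp\Big(-\frac{\vep^2/4-o(1)}{2\beta}\Big)\to0 .
\]
Since $\log(2+1/\beta)\le CL$, Lemmas \ref{lem:K} and \ref{lem:lower} give $S(x)\le CK$. So $|M(x)/F(x)-1|\le Y(C)$ by Proposition \ref{prop:approx}(b). This bound does not depend on $x$, and it tends to zero in probability by Lemma \ref{lem:moments}.

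Thus, with high probability, Lemma \ref{lem:rouche} applies with $\mathcal A=\Omega_{\vep/2}$. As $\beta\to0$, every $Q_i$ that meets $\Omega_\vep$ has its closure in $\Omega_{\vep/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Constants may now depend on $p$. For large $n$ we have $h=1$ and $N=K-1$. By Lemmas \ref{lem:newton} and \ref{lem:moments} and by \eqref{eq:regular},
\[
\sum_{j=2}^K\|\zeta_j\|\le4e^{-L/6}+m_K^{-1/2}\to0,\qquad\P(X_{K+1}>0)\le m_{K+1}\to0 .
\]
So there is a sequence $\vep_n\to0$ such that, with high probability, $\deg Z=K$ and $|X_k/m_k-1|\le\vep_n$ for all $k\le K$. Fix a sequence of graphs with these properties.

Since $a_i\le1$, for $|x|\le\Lambda/2$ we have
\[
|Z(x)-F(x)|\le(\vep_n+2|x|/\Lambda)\,F(|x|).
\]
By Lemma \ref{lem:lower}, $|F(x)|\ge cF(|x|)$ at admissible points. Hence Lemma \ref{lem:rouche} applies with $\mathcal A=\{0<|x|\le c_1\Lambda\}$ for some $c_1>0$. It shows that all zeros of $Z$ with $|x|\le c_1e^{-\beta}\Lambda$ are real.

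For the remaining zeros, note that $a_{-i}=\prod_{u=1}^i\rho_{K-u}/\rho_K\to q^{i(i+1)/2}$ for each $i\ge0$. By \eqref{eq:a} and dominated convergence,
\[
\frac{Z(\Lambda/z)}{m_K(\Lambda/z)^K}=\sum_{i=0}^K\frac{X_{K-i}}{m_{K-i}}\,a_{-i}z^i\longrightarrow\Theta_q(z)
\]
locally uniformly on $\C$. Choose $r>e^\beta/c_1$ such that $\Theta_q$ has no zero on $|z|=r$ and all its non-real zeros lie in $|z|<r$. By Hurwitz's theorem, the zeros of the left side in this disc converge to those of $\Theta_q$. A small disc centered at a real zero of $\Theta_q$ contains exactly one of them, because that zero is simple. By symmetry that one is real. So exactly $2j$ of them are non-real, and they converge to the non-real zeros of $\Theta_q$.
\end{proof}

\begin{remark}\label{rem:density}
For fixed $p$, condition \eqref{eq:regular} holds along a set of density one. By Lemma \ref{lem:K}, as $n$ ranges over $[n_0,2n_0]$ the integer $K$ takes $O(1)$ values, all of order $\log n_0$. When $n$ increases by one, $m_k$ is multiplied by at least $1+k/(n+1)$. So $m_K$ or $m_{K+1}$ lies in $[1/\log n_0,\log n_0]$ for only $O(n_0\log\log n_0/\log n_0)$ of these values of $n$.
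\end{remark}

\appendix

\section{The zeros of the expected polynomial}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:mesh}]
Fix $q$ and let $f_n(r):=\sum_k\binom nkq^{\binom k2}(-r)^k$. Pascal's rule gives
\[
f_n(r)=f_{n-1}(r)-rf_{n-1}(qr).
\]
The claim is clear for $n=1$. Suppose that $f_{n-1}$ has zeros $0<s_1<\dots<s_{n-1}$ with $s_{i+1}>s_i/q$. Put $s_0:=0$ and $s_n:=\infty$. Then $qs_i\in(s_{i-1},s_i)$ and $s_i/q\in(s_i,s_{i+1})$. Hence both
\[
f_n(s_i)=-s_if_{n-1}(qs_i)\qquad\text{and}\qquad f_n(s_i/q)=f_{n-1}(s_i/q)
\]
have sign $(-1)^i$, for $1\le i\le n-1$. Also $f_n(0)=1$, and $f_n$ has sign $(-1)^n$ near infinity. So $f_n$ has a zero $r_i\in(s_{i-1}/q,s_i)$ for each $1\le i\le n$. These satisfy $r_{i+1}>s_i/q>r_i/q$.
\end{proof}

\end{document}
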